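\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Speedup under a Single Shuffle]{Speedup and Step-Size for the Single-Shuffle Subgradient Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We ask how much the incremental subgradient method gains by shuffling its $n$ convex Lipschitz components once and then reusing that order for $K$ epochs. For $K\ge n$, the best available guarantee is an error of order $1/\sqrt K$, which the full-batch method achieves with the same number of subgradients.

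We show that a deterministic step-size which repeatedly rises and falls gives the last iterate an error of order $n^{-1/4}K^{-1/2}+K^{-1}$, up to powers of $\log n$. We also show that no sequence of per-epoch step-sizes beats $n^{-1/4}K^{-1/2}$. After a transient of about $\sqrt n$ epochs, a single shuffle is therefore worth a factor of $\sqrt n$ in running time, up to logarithms. Finally, we show that constant step-sizes cannot attain this speedup: for $K\ge n$ they give no improvement over the full-batch rate.
\end{abstract}

\section{Introduction}

Let $f_1,\dots,f_n$ be convex functions on $\R^d$, not necessarily differentiable, and let $\Omega$ be a closed convex set. We are interested in the problem
\[
\min_{x\in\Omega}F(x),\qquad F(x):=\frac1n\sum_{i=1}^n f_i(x),
\]
whose optimal value we denote by $F^*$. Empirical risk minimization with hinge or absolute losses is the standard example.

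Sampling an independent index at every step requires random access to the data. A common alternative is to shuffle the data once and then read it sequentially, over and over. This is the \emph{single-shuffle} method. It draws one uniformly random permutation $\pi$, and in each epoch $k=1,\dots,K$ it performs the updates
\begin{equation}\label{eq:method}
x\leftarrow P_\Omega[x-\alpha(k)g],\qquad g\in\partial f_{\pi(s)}(x),\qquad s=1,\dots,n.
\end{equation}
Here $P_\Omega$ is the projection onto $\Omega$, and the step-sizes $\alpha(k)\ge0$ are fixed in advance. We write $x_0$ for the starting point and $x_K$ for the last iterate.

All the randomness of this method is spent before the first step, and after one epoch the iterate may depend on the entire order. It is thus unclear whether the shuffle is of any use in the long run. That is the question of this paper. We first recall the benchmarks, and then describe what is known about Eq.~(\ref{eq:method}).

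\subsection{The subgradient method}

Suppose all subgradients have norm at most $L$, and $x_0$ is within distance $D$ of a minimizer. With a budget of $nK$ component subgradients, the full-batch subgradient method makes $K$ steps and has error $O(LD/\sqrt K)$. Sampling with replacement gives $O(LD/\sqrt{nK})$, a speedup by a factor of $n$ \cite{NY}.

Both bounds come from the same recursion. If a step of size $\alpha$ on $f_j$ takes $x$ to $x^+$, then for every $y\in\Omega$,
\begin{equation}\label{eq:step}
\|x^+-y\|^2\le\|x-y\|^2-2\alpha(f_j(x)-f_j(y))+\alpha^2L^2 .
\end{equation}
Let us sum this over one epoch, taken in any order, and use that the $s$'th step starts within $(s-1)\alpha L$ of the first. If the epoch takes $x$ to $x^+$ and $h=n\alpha$, we get
\begin{equation}\label{eq:epoch}
\|x^+-y\|^2\le\|x-y\|^2-2h(F(x)-F(y))+h^2L^2 .
\end{equation}
This is the recursion of one full-batch step. Any order therefore matches the full-batch rate, a fact which goes back to \cite{NB}.

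\subsection{Convergence times under a single shuffle}

Koren, Livni, Mansour and Sherman \cite{KLMS} were the first to improve on this for general nonsmooth components. For the average iterate they proved the rate $O(LD\max\{(nK)^{-1/4},n^{-1/2}\})$. Liu and Zhou \cite{LZ25} treated the last iterate and obtained
\begin{equation}\label{eq:old}
\E F(x_K)-F^*\le\widetilde O\left(LD\min\left\{\frac1{(nK)^{1/4}},\frac1{\sqrt K}\right\}\right).
\end{equation}
To our knowledge this is the best available bound. When $K\ge n$, it is the full-batch rate.

In the other direction, \cite{KLMS} showed that with a constant step-size, the average of the last $J$ epochs can have error of order $LD(J^{-1/4}n^{-1/4}K^{-1/2}+(nK)^{-1/2})$. This does not cover the last iterate or varying step-sizes. Liu and Zhou \cite{LZ25} point out that it is open whether a lower bound of order $n^{-1/4}K^{-1/2}$ holds for the last iterate. For large $K$, the speedup from a single shuffle could thus have been anything between $1$ and $n$.

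\section{Related work}

Most of the literature on shuffling assumes smooth components; see \cite{NJN,MKR}, and \cite{Liu26} for a recent result on reshuffling at every epoch. In the nonsmooth case, apart from the papers above, Shamir \cite{Shamir} analyzed one pass over a generalized linear model, and \cite{LZ24} gave last-iterate bounds for arbitrary orders.

Our starting point is the paper of Olshevsky \cite{Ols} on a different problem, the distributed subgradient method. There the error is split into that of a centralized method and a term measuring disagreement among the nodes. One choice of step-size makes the disagreement harmless. For the standard choice it is not harmless, as shown by an example in which nodes sit at a kink and receive just the subgradient needed to keep them there. We use both parts of this idea. The runs generated by different permutations take the place of the nodes, and we design a step-size under which they stay close to a centralized sequence. Our counterexamples steer the iterate through the choice of subgradients at kinks. We also handle the projection with the gradient mapping lemmas of \cite{Ols}.

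Several other ingredients are borrowed. Subtracting the subgradients at a reference point is as in \cite{MKR}, and coupling two permutations is as in \cite{NJN}. Lemma~\ref{lem:infl} is a version of the standard fact that noise makes total influence bounded \cite{OD}. The linearly decaying steps at the end of our schedule come from \cite{ZG,LZ24}, and we analyze them with the Moreau envelope potential of \cite{CR,GS}. In the lower bounds, pushing the iterate along fresh coordinates is due to \cite{BFGT}, and recording past samples in the iterate is due to \cite{KLMS}. Step-sizes that rise and fall were proposed as a heuristic in \cite{Smith}.

\subsection{Our contributions}

We work under the following assumption.

\begin{assumption}\label{ass}
Each $f_i:\R^d\to\R$ is convex and $L$-Lipschitz. The set $\Omega$ is closed and convex and contains $x_0$. The function $F$ has a minimizer over $\Omega$ within distance $D$ of $x_0$.
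\end{assumption}

We write $A\lesssim B$ when $A\le CB$ for an absolute constant $C$. Let $n\ge2$, $\ell=\lceil\log_2n\rceil$ and $N=2\ell+1$. A \emph{cycle with peak $\alpha$} is a block of $N$ epochs with step-sizes
\[
2^{-\ell}\alpha,\ \dots,\ \alpha/2,\ \alpha,\ \alpha/2,\ \dots,\ 2^{-\ell}\alpha .
\]
Set $M=\lfloor K/(2(\ell+1)N)\rfloor$. If $M=0$, we take all steps to be zero. Otherwise we set
\[
\bar\alpha=\frac{n^{1/4}\sqrt K}{\ell^2Mn},\qquad \rho^2=\frac{\ell^4}{\sqrt n}+\frac{\ell^9}K,
\]
and use the following \emph{cyclic schedule}, with every step multiplied by $D/L$.
\begin{itemize}
\item In stage $r$, for $r=0,1,\dots,\ell$, run $M$ cycles with peak $2^{r-\ell}\bar\alpha$.
\item There remain $K'\ge K/2$ epochs. In the $i$'th of these counted from the end, use the step-size $\rho\,i/(nK'^{3/2})$.
\end{itemize}

\begin{theorem}[Speedup with Cyclic Step-Sizes]\label{thm:upper}
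Suppose Assumption~\ref{ass} holds and Eq.~(\ref{eq:method}) is run with the cyclic schedule. Then, however the subgradients are chosen,
\[
\E F(x_K)-F^*\lesssim LD\left(\frac{\log^2n}{n^{1/4}\sqrt K}+\frac{\log^{9/2}n}{K}\right).
\]
\end{theorem}

The second term is a transient, which is dominated once $K\ge\sqrt n\log^5n$. Up to logarithms, the theorem improves on Eq.~(\ref{eq:old}) whenever $K\gg n^{1/3}$, and the improvement is a factor $n^{1/4}$ for all $K\ge n$. In terms of work, error $\varepsilon LD$ is reached with $\widetilde O(\sqrt n/\varepsilon^2+n/\varepsilon)$ subgradients. For $\varepsilon\le n^{-1/2}$, the previous bound was $n/\varepsilon^2$.

Our second result shows that the leading term is optimal up to the factor $\log^2n$. It answers the last-iterate question of \cite{LZ25} for the single-shuffle method.

\begin{theorem}[No Step-Size Does Better]\label{thm:lower}
Let $n\ge4$ and $K\ge1$. For any step-sizes $\alpha(1),\dots,\alpha(K)\ge0$, there are functions satisfying Assumption~\ref{ass} with $\Omega=\R^d$, and a choice of subgradients, such that for every permutation,
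\[
F(x_K)-F^*\gtrsim\frac{LD}{n^{1/4}\sqrt K}.
\]
\end{theorem}

One might suspect that the schedule in Theorem~\ref{thm:upper} is an artifact, and that a constant step-size would do equally well. Our third result rules this out.

\begin{theorem}[Lack of Asymptotic Speedup with Constant Step-Sizes]\label{thm:const}
Let $n\ge4$ and $K\ge1$. For any constant step-size, there are functions satisfying Assumption~\ref{ass} with $\Omega=\R^d$, and a choice of subgradients, such that for every permutation,
\[
F(\hat x)-F^*\gtrsim LD\min\left\{\frac1{(nK)^{1/4}},\frac1{\sqrt K}\right\}.
\]
Here $\hat x$ may be either $x_K$ or the average of all $nK$ iterates.
\end{theorem}

Thus the rate in Eq.~(\ref{eq:old}) cannot be improved with constant steps, beyond logarithms. The contrast with Theorem~\ref{thm:upper} is due entirely to the step-size.

In both lower bounds the subgradient is chosen without knowledge of future indices. It can even be taken to be a fixed function of the current index and iterate.

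\subsection{Organization of this paper}
Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}, and Section~\ref{sec:lower} proves Theorems~\ref{thm:lower} and~\ref{thm:const}. Section~\ref{sec:concl} lists what remains open. Replacing $f_i(x)$ by $f_i(Dx)/(LD)$, we assume from now on that $L=D=1$.

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

We will show that during the cycles the iterate stays within distance about $\rho$ of a deterministic sequence, namely the proximal point method on $F$. The last $K'$ epochs then only have to solve a problem of radius $\rho$, and for this the worst-case recursion (\ref{eq:epoch}) suffices.

Let us explain informally why cycles help. The danger is that the iterate learns the order and travels around a loop synchronized with it, so that each $f_j$ is queried at a systematically biased point. A large loop cannot be traversed with tiny steps. Within a cycle, the loop must therefore change from one epoch to the next. We will use convexity to show that such changes are paid for by a decrease in a potential function.

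By conditioning on any randomness other than $\pi$, we may assume that the whole run is a function of $\pi$. We begin with the \emph{gradient mapping} of a step, $s=(x-P_\Omega[x-\alpha g])/\alpha$. The following is Lemmas 4 and 5 of \cite{Ols}, with an arbitrary comparison point.

\begin{lemma}\label{lem:map}
If $x,y\in\Omega$, $\alpha>0$ and $g\in\partial f_j(x)$, then $\|s\|\le1$ and
\[ \ip{s}{x-y}\ge f_j(x)-f_j(y)-\alpha/2. \]
\end{lemma}

\begin{proof}
The projection is nonexpansive and fixes $x$ and $y$. Hence $\|s\|\le\|g\|\le1$ and $\|x-\alpha s-y\|^2\le\|x-\alpha g-y\|^2$. Expanding the latter gives $\ip s{x-y}\ge\ip g{x-y}-\alpha/2$, and convexity finishes the proof.
\end{proof}

\subsection*{The centralized sequence}
The \emph{length} of a cycle is $n$ times the sum of its $N$ step-sizes. For a cycle with peak $\alpha$, it lies in $[n\alpha,3n\alpha]$. Let $\lambda_0,\lambda_1,\dots$ be the lengths of the successive cycles, and define $z_0=x_0$ and
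\[
z_{c+1}=\arg\min_{z\in\Omega}\Big\{F(z)+\frac{\|z-z_c\|^2}{2\lambda_c}\Big\}.
\]
The values $F(z_c)$ are nonincreasing and at most $F^*+1$. They satisfy the standard bound \cite{Guler}
\begin{equation}\label{eq:prox}
F(z_c)-F^*\le\frac1{2(\lambda_0+\dots+\lambda_{c-1})}.
\end{equation}

Until the end of Lemma~\ref{lem:q} we consider a single cycle $c$, with peak $\alpha$ and length $\lambda$. Write $z=z_c$, $z^+=z_{c+1}$ and $\bar a=(z-z^+)/\lambda$. By optimality, there are $g_j\in\partial f_j(z^+)$ and a normal vector $\zeta$ to $\Omega$ at $z^+$ such that the vectors $a_j=g_j+\zeta$ have average $\bar a$. The functions
\[
\varphi_j(x)=f_j(x)-f_j(z^+)-\ip{a_j}{x-z^+}
\]
are nonnegative on $\Omega$. Averaging them at $x=z$ gives
\begin{equation}\label{eq:drop}
\lambda\|\bar a\|^2\le F(z)-F(z^+).
\end{equation}
The right-hand side is at most $\lambda\|\bar a\|$, so $\|\bar a\|\le1$. Consequently $\|a_j\|\le3$, and $\varphi_j$ is $4$-Lipschitz. We set
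\[
b^2=n\alpha^2+n^2\alpha^2\|\bar a\|^2 .
\]
Our goal is to show that the cycle increases a suitable potential by $O(\ell^6b^2)$.

\subsection*{A second run}
We generate $\pi$ by sorting independent uniform \emph{labels} $\theta_1,\dots,\theta_n\in[0,1)$. Let $\cU=\{1,\frac12,\dots,2^{-\ell}\}$, and let $\nu$ be the symmetric distribution
\[
\nu=\frac12\delta_0+\frac14\mathrm{Unif}[-1,1]+\frac1{4\ell}\sum_{m=1}^\ell\mathrm{Unif}[-2^{-m},2^{-m}].
\]
We need two of its properties. First, $\mathrm{Unif}[-U,U]\le4\ell\nu$ as measures, for each $U\in\cU$. Second, the Fourier coefficient $\hat\nu(\xi)=\int e^{2\pi i\xi u}d\nu(u)$ lies in $[\frac14,\frac34]$ for each nonzero integer $\xi$.

Draw $u_1,\dots,u_n$ independently from $\nu$, once for all cycles, and put $\theta_j'=\theta_j+u_j \bmod 1$. The pair $(\theta,\theta')$ is exchangeable. For a bounded $\R^d$-valued function $Z=Z(\theta)$, we write $Z'=Z(\theta')$. In particular, primes refer to the run generated by $\theta'$, which is used only in the analysis.

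In terms of Fourier series on the torus,
\[
\E\ip{Y}{Z'}=\sum_{\xi\in\mathbb Z^n}\Lambda(\xi)\ip{\hat Y(\xi)}{\hat Z(\xi)},\qquad \Lambda(\xi)=\prod_j\hat\nu(\xi_j)\in(0,1].
\]
This is an inner product. Its norm $\tn Z=(\E\ip Z{Z'})^{1/2}$ satisfies $\|\E Z\|^2\le\tn Z^2\le\E\|Z\|^2$.

Let $Z_j(v)$ be the average of $Z'$ over $(u_i)_{i\ne j}$ when $\theta_j'$ is set to $v \bmod 1$. It is $1$-periodic in $v$ and depends only on $(\theta_i)_{i\ne j}$. Let $\bar Z_j=\int_0^1Z_j(v)\,dv$. The next lemma says that the label of a typical component has little effect on $Z_j$.

\begin{lemma}\label{lem:infl}
We have $\sum_j\int_0^1\E\|Z_j(v)-\bar Z_j\|^2dv\le21\,\tn Z^2$.
\end{lemma}

\begin{proof}
By Parseval's identity, the left-hand side equals
\[ \sum_\xi\|\hat Z(\xi)\|^2\sum_{j:\xi_j\ne0}\big(\Lambda(\xi)/\hat\nu(\xi_j)\big)^2. \]
If $\xi$ has $m$ nonzero entries, the inner sum is at most $16m\Lambda(\xi)^2$. This is at most $16m(3/4)^m\Lambda(\xi)\le21\Lambda(\xi)$.
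\end{proof}

\subsection*{The disagreement}
Number the epochs of the cycle by $k=0,\dots,N-1$, and let $\alpha_k=2^{-|k-\ell|}\alpha$ be their step-sizes. Put $\alpha_k=0$ for all other integers $k$. We regard the step on $f_j$ in epoch $k$ as taking place at time $\theta_j+k$, and denote its gradient mapping by $s_{jk}$. For $t\in\R$, let
\[
X(t)=X(0)-\sum_{j,k:\ \theta_j+k<t}\alpha_ks_{jk}
\]
be the iterate just before time $t$. Here $X(0)$ is the point at which the cycle starts, which may depend on $\theta$ in any way. Note that $X$ is constant for $t\le0$ and for $t\ge N$, and that $f_j$ is queried at the points $X(\theta_j+k)$.

Applying the notation above to $Z=X(t)$, we write $\bar X_j(t)$ for $\bar Z_j$, and $R_j(t;v)$ for $Z_j(v)-\bar Z_j$. Thus
\begin{equation}\label{eq:cond}
\E[X'(t)\mid\theta,u_j]=\bar X_j(t)+R_j(t;\theta_j+u_j),
\end{equation}
and this remains true if $t$ depends on $\theta_j$ and $u_j$. We measure the size of the loop by
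\[
Q_U(X)=\frac1U\int_\R\tn{X(t+U)-X(t)}^2dt,\qquad q^2=\max_{U\in\cU}Q_U(X).
\]
All of our error terms will be bounded by a constant times
\[
\Theta=\ell^{3/2}\,b\,(b+q).
\]

\begin{lemma}\label{lem:dis}
If $J$ is an interval of length $N$ and $|\sigma|,|\sigma'|\le3N$, then
\[
\alpha\sum_j\int_J\E\|R_j(v+\sigma;v)-R_j(v+\sigma';v)\|\,dv\lesssim\Theta .
\]
\end{lemma}

\begin{proof}
For a family of random functions $h_j(v)$, let $\|h\|_*^2=\frac1n\sum_j\int_\R\E\|h_j(v)\|^2dv$. Let $R^\sigma$ denote the family $R_j(v+\sigma;v)$. We claim that for all $\sigma\in\R$ and $U\in\cU$,
\begin{equation}\label{eq:basic}
\frac1U\int_0^U\|R^{\sigma+y+U}-R^{\sigma+y}\|_*^2\,dy\le\frac{21q^2}n .
\end{equation}
Indeed, substitute $t=v+\sigma+y$. For fixed $t$, the variable $v$ ranges over an interval of length $U\le1$, so we may apply Lemma~\ref{lem:infl} to $Z=X(t+U)-X(t)$. Integrating over $t$ gives Eq.~(\ref{eq:basic}).

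Now let $A_U^\sigma=\frac1U\int_0^UR^{\sigma+y}dy$. Then
\[
A_{2U}^\sigma-A_U^\sigma=\frac1{2U}\int_0^U(R^{\sigma+y+U}-R^{\sigma+y})\,dy,\qquad
A_1^\sigma-A_1^{\sigma'}=\int_{\sigma'}^\sigma(R^{y+1}-R^y)\,dy .
\]
By Eq.~(\ref{eq:basic}) and Cauchy-Schwarz, the first expression has norm $O(q/\sqrt n)$. Splitting its range into pieces of length at most one, the second has norm $O(\ell q/\sqrt n)$.

It remains to treat the finest scale $U_0=2^{-\ell}\le1/n$. For $0\le y\le U_0$ we have $\|X(t+y)-X(t)\|\le\alpha(1+B)$, where $B$ counts the components $i\ne j$ with a step in $[t,t+U_0)$. Since $B$ is dominated by a binomial variable of mean at most one, Jensen's inequality gives $\E\|R_j(t+y;v)-R_j(t;v)\|^2\le20\alpha^2$. This difference vanishes unless $t\in[-1,N]$. Hence $\|R^\sigma-A_{U_0}^\sigma\|_*\lesssim\sqrt\ell\,\alpha$.

Passing from $R^\sigma$ through the $\ell+1$ scales to $A_1^\sigma$, and likewise for $\sigma'$, we obtain
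\[
\|R^\sigma-R^{\sigma'}\|_*\lesssim\ell q/\sqrt n+\sqrt\ell\,\alpha .
\]
By Cauchy-Schwarz, the quantity in the lemma is at most $\alpha n\sqrt N$ times this norm. Since $\alpha\sqrt n\le b$, the lemma follows.
\end{proof}

We will mostly use this lemma in the following form. Let $\sigma,\sigma'\in[-3,3]$ be functions, the same for each $j$, of $u_j$ and of an auxiliary variable $u$ independent of everything else. Then
\begin{equation}\label{eq:dec}
\begin{split}
&\E[X'(\theta_j+k+\sigma)-X'(\theta_j+k+\sigma')\mid\theta,u_j,u]\\
&\qquad=\bar X_j(\theta_j+k+\sigma)-\bar X_j(\theta_j+k+\sigma')+r_{jk},
\end{split}
\end{equation}
where $\sum_{j,k}\alpha_k\E\|r_{jk}\|\lesssim\Theta$. To see this, use Eq.~(\ref{eq:cond}) and fix the values of $u_j$ and $u$. The label $\theta_j$ is uniform and independent of $R_j$, so as $k$ varies, $v=\theta_j+k+u_j$ sweeps once over an interval of length $N$. Apply Lemma~\ref{lem:dis} with the shifts $\sigma-u_j$ and $\sigma'-u_j$, and then average over $u_j$ and $u$.

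\subsection*{Three inequalities}
We first compare the run with the centralized sequence. Define
\[
V_0=\E\|X(0)-z\|^2,\qquad V_1=\E\|X(N)-z^+\|^2,
\]
\[
\cD=\sum_{j,k}\alpha_k\E\,\varphi_j(X(\theta_j+k))\ge0 .
\]
The bias of the query points is captured by
\[
\Gamma(y)=\sum_j\int_\R\alpha_{\lfloor v-y\rfloor}\,\big\langle a_j,\ \E[X(v)-X(0)\mid\theta_j=v \bmod 1]\big\rangle\,dv .
\]

\begin{lemma}\label{lem:V}
For $|y|\le2$ we have $|\Gamma(y)|\lesssim\Theta$. Moreover,
\[ V_1-V_0+2\cD\lesssim\Theta. \]
\end{lemma}

\begin{proof}
The integrand of $\Gamma(y)$ is supported on $J=[y,y+N]$, where $X(0)=X(v-N-2)$. With $m(t)=\E X(t)$, the conditional expectation equals
\[
m(v)-m(v-N-2)+\E[R_j(v;v)-R_j(v-N-2;v)] .
\]
The terms involving $R_j$ contribute $O(\Theta)$ by Lemma~\ref{lem:dis}. The remaining terms do not depend on $j$. Splitting the increment of $m$ into $N+2$ unit increments and using $\|\E Z\|\le\tn Z$, we bound their contribution by
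\[
n\alpha\|\bar a\|\int_J\|m(v)-m(v-N-2)\|\,dv\le b\,(N+2)\sqrt N\,Q_1(X)^{1/2}\lesssim\Theta .
\]

For the second claim, sum Eq.~(\ref{eq:step}) over the cycle with $y=z^+$, and write $f_j(x)-f_j(z^+)=\varphi_j(x)+\ip{a_j}{x-z^+}$. Since $\sum_{j,k}\alpha_ka_j=\lambda\bar a$,
\[
V_1\le\E\big[\|X(0)-z^+\|^2-2\lambda\ip{\bar a}{X(0)-z^+}\big]-2\cD-2\Gamma(0)+n\sum_k\alpha_k^2 .
\]
As $z=z^+ +\lambda\bar a$, the first term equals $V_0-\lambda^2\|\bar a\|^2$. The last two terms are $O(\Theta)$.
\end{proof}

We next compare the two runs with each other. Let
\[
W_0=\E\|X(0)-X'(0)\|^2,\qquad W_1=\E\|X(N)-X'(N)\|^2 .
\]
Put $w_{jk}=s_{jk}-a_j$, so that $\|w_{jk}\|\le4$. For $r\in\{-1,0,1\}$, define
\[
P_{jk}^r=X'(\theta_j+k+u_j+r),\qquad H_{jk}^r=\ip{w_{jk}}{X(\theta_j+k)-P_{jk}^r},
\]
and let $\cH=\sum_{r,j,k}\alpha_k\E|H_{jk}^r|$. Apart from boundary effects, $P^r_{jk}$ is a point where the second run queries the same function $f_j$, in a nearby epoch. Convexity bounds $H_{jk}^r$ from below, and a telescoping sum bounds its mean from above. Together these control its absolute value.

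\begin{lemma}\label{lem:H}
We have $\cH+\frac34(W_1-W_0)\lesssim\cD+\Theta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:map} and $\varphi_j\ge0$, we have $H_{jk}^r\ge-\varphi_j(P_{jk}^r)-\alpha_k/2$. Therefore
\begin{equation}\label{eq:abs}
|H_{jk}^r|\le H_{jk}^r+2\varphi_j(P_{jk}^r)+\alpha_k .
\end{equation}
We multiply by $\alpha_k$, sum, and take expectations. The last term contributes $O(n\alpha^2)$.

Consider the middle term. We have $P_{jk}^r=X'(\theta_j'+k')$, where $k'-k=r+\lfloor\theta_j+u_j\rfloor$ does not depend on $k$ and lies in $[-2,2]$. If $0\le k'<N$, then $\alpha_k\le4\alpha_{k'}$, so these terms contribute $O(\cD)$. If $k'<0$, then $\alpha_k\le2\alpha_0$, and $P_{jk}^r=X'(0)$ is within $n\alpha_0$ of $X'(\theta_j')$. Since $\varphi_j$ is $4$-Lipschitz and $n\alpha_0\le\alpha$, these terms contribute $O(\cD+\alpha^2)$. The case $k'\ge N$ is symmetric.

We turn to the first term of Eq.~(\ref{eq:abs}), and split $w_{jk}=s_{jk}-a_j$. Let $u\sim\nu$ be independent of everything else. Given $u_j$, the labels $\theta'$ are still independent and uniform. Since also $\E X(0)=\E X'(0)$,
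\[
\sum_{j,k}\alpha_k\E\ip{a_j}{X(\theta_j+k)-P_{jk}^r}=\Gamma(0)-\E\,\Gamma(u+r),
\]
which is $O(\Theta)$ by Lemma~\ref{lem:V}. For the part involving $s_{jk}$, define, for a fixed $\sigma\in\R$,
\[
S(\sigma)=\sum_{j,k}\alpha_k\E\ip{s_{jk}}{X(\theta_j+k)-X'(\theta_j+k+\sigma)} .
\]
We claim that
\begin{equation}\label{eq:swap}
\sum_{j,k}\alpha_k\E\ip{s_{jk}}{X(\theta_j+k)-P_{jk}^r}=\E\,S(u+r)+O(\Theta).
\end{equation}
Indeed, the left-hand side minus $\E\,S(u+r)$ is
\[ \sum_{j,k}\alpha_k\E\ip{s_{jk}}{X'(\theta_j+k+u+r)-X'(\theta_j+k+u_j+r)}. \]
As $s_{jk}$ is a function of $\theta$, we may apply Eq.~(\ref{eq:dec}). The two terms involving $\bar X_j$ cancel in expectation, because $u$ and $u_j$ have the same law and are independent of $\theta$. This proves Eq.~(\ref{eq:swap}).

Finally, fix $\sigma$ and follow $\|X(t)-X'(t+\sigma)\|^2$ as $t$ runs over $\R$. Its expectation starts at $W_0$ and ends at $W_1$. Almost surely, each run makes at most one step at any given time. Expanding the square at every step and using the exchangeability of the runs, we get
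\[
W_1-W_0\le-2S(\sigma)-2S(-\sigma)+4n\sum_k\alpha_k^2 .
\]
The law of $u+r$, with $r$ uniform in $\{-1,0,1\}$, is symmetric. Hence $\sum_r\E\,S(u+r)\le\frac34(W_0-W_1)+O(n\alpha^2)$, and the lemma follows.
\end{proof}

The third inequality bounds the size of the loop in terms of $\cH$. It is here that we need the cycle to be short.

\begin{lemma}\label{lem:q}
We have $q^2\lesssim\ell^3(\cH+\Theta)$.
\end{lemma}

\begin{proof}
Fix $U\in\cU$. Let $\Delta(t)=X(t+U)-X(t)$ and $\delta(t)=\Delta(t+1)-\Delta(t)$. The function $\Delta$ vanishes outside $[-1,N]$, and on this interval $\Delta(t)=\sum_{i=1}^{N+2}\delta(t-i)$. By the triangle inequality,
\begin{equation}\label{eq:chain}
Q_U(X)\le(N+2)^2\,I,\qquad I:=\frac1U\int_\R\tn{\delta(t)}^2dt .
\end{equation}
It therefore suffices to show that $I\lesssim\ell(\cH+\Theta)$. We have
\[
\delta(t)=\sum_{j,k}\alpha_ks_{jk}\big(\mathbf 1\{\theta_j+k\in[t,t+U)\}-\mathbf 1\{\theta_j+k-1\in[t,t+U)\}\big).
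\]
Split $\delta=\delta^w+\delta^a$ according to $s_{jk}=w_{jk}+a_j$.

The vector $\delta^a(t)$ is a sum over $j$ of independent terms. Each has norm at most $3\alpha$ and is nonzero with probability at most $U$. The mean of the sum has norm at most $nU\alpha\|\bar a\|$. Thus $\E\|\delta^a(t)\|^2\le9Ub^2$, and $\delta^a$ vanishes outside $[-2,N]$. By Cauchy-Schwarz,
\[ \tn\delta^2\le\E\ip{\delta^w}{\delta'}+\tfrac12\tn{\delta^a}^2+\tfrac12\tn\delta^2, \]
and so
\begin{equation}\label{eq:I}
I\le\frac2U\int_\R\E\ip{\delta^w(t)}{\delta'(t)}\,dt+9(N+2)b^2 .
\end{equation}

Let $e(t)=X(t+1)-X(t)$ and $\bar e_j(t)=\bar X_j(t+1)-\bar X_j(t)$. Let $y$ be uniform on $[-U,U]$ and independent of everything else. Since $\delta(t)=e(t+U)-e(t)$, for any $\tau$ we have
\[
\frac1U\int_{\tau-U}^{\tau}\delta'(t)\,dt=2\,\E_y[\mathrm{sign}(y)\,e'(\tau+y)] .
\]
We use this with $\tau=\theta_j+k$ and $\tau=\theta_j+k-1$, and then apply Eq.~(\ref{eq:dec}). The first term on the right of Eq.~(\ref{eq:I}) is then at most
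\[
4\sum_{r\in\{-1,0\}}\sum_{j,k}\alpha_k\E\big|\ip{w_{jk}}{\bar e_j(\theta_j+k+r+y)}\big|+O(\Theta).
\]
Both $w_{jk}$ and $\bar e_j$ are functions of $\theta$ alone, and the law of $y$ is at most $4\ell\nu$. We may therefore replace $y$ by $u_j$, at the price of a factor $4\ell$.

Now apply Eq.~(\ref{eq:dec}) in the opposite direction. Up to a remainder $r_{jk}$, the vector $\bar e_j(\theta_j+k+r+u_j)$ is the conditional expectation of $P_{jk}^{r+1}-P_{jk}^r$ given $(\theta,u_j)$. Moreover,
\[ \ip{w_{jk}}{P_{jk}^{r+1}-P_{jk}^r}=H_{jk}^r-H_{jk}^{r+1}. \]
By Jensen's inequality, $I\lesssim\ell(\cH+\Theta)+\ell b^2\lesssim\ell(\cH+\Theta)$, as required.
\end{proof}

Our last lemma concerns the final $K'$ epochs, and holds for any order.

\begin{lemma}\label{lem:cool}
Run $K'$ epochs from $x\in\Omega$, using the step-size $\mu i/n$ in the $i$'th epoch counted from the end. Then for each $y\in\Omega$, the final point $x^{\rm end}$ satisfies
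\[
F(x^{\rm end})\le F(y)+\frac{\|x-y\|^2}{\mu K'^2}+3\mu K' .
\]
\end{lemma}

\begin{proof}
Let $F_\tau(x)=\min_{y\in\Omega}\{F(y)+\|x-y\|^2/(2\tau)\}$. Consider one epoch with $h=n\alpha$, taking $x$ to $x^+$. Given $y\in\Omega$, put $\kappa=\tau/(\tau+h)$ and $\tilde y=\kappa y+(1-\kappa)x$. Using Eq.~(\ref{eq:epoch}) at $\tilde y$, and then convexity,
\begin{align*}
F_\tau(x^+)&\le F(\tilde y)+\frac h\tau(F(\tilde y)-F(x))+\frac{\kappa^2\|x-y\|^2+h^2}{2\tau}\\
&\le F(y)+\frac{\|x-y\|^2}{2(\tau+h)}+\frac{h^2}{2\tau}.
\end{align*}
Hence $F_\tau(x^+)\le F_{\tau+h}(x)+h^2/(2\tau)$. Apply this with $h=\mu i$ and $\tau=\mu(1+i(i-1)/2)\ge\mu i^2/4$, for $i=K',\dots,1$. Each epoch costs at most $2\mu$, and the initial parameter is at least $\mu K'^2/2$. Finally, $F\le F_\mu+\mu/2$ on $\Omega$, because $F$ is $1$-Lipschitz.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
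If $M=0$, then $K\le12\ell^2$, and the claim follows from $F(x_0)-F^*\le1$. So suppose $M\ge1$, in which case $M\gtrsim K/\ell^2$.

Consider one cycle. Substituting the definition of $\Theta$ into Lemma~\ref{lem:q} and solving the resulting quadratic inequality gives $q\lesssim\ell^{3/2}\sqrt\cH+\ell^{9/2}b$. Thus
\[
\Theta\lesssim\ell^3b\sqrt\cH+\ell^6b^2 .
\]
Adding a suitable multiple of Lemma~\ref{lem:V} to Lemma~\ref{lem:H} eliminates $\cD$. That is, for an absolute constant $C_0>0$, the potential $\Psi=\frac34W+C_0V$ satisfies
\[
\cH+\Psi_1-\Psi_0\lesssim\Theta\lesssim\ell^3b\sqrt\cH+\ell^6b^2 .
\]
The term in $\sqrt\cH$ is absorbed by the AM-GM inequality. Using Eq.~(\ref{eq:drop}) and $n\alpha\le\lambda$, we conclude that
\begin{equation}\label{eq:cycle}
\Psi_1-\Psi_0\lesssim\ell^6b^2\le\ell^6\big(n\alpha^2+\lambda_c(F(z_c)-F(z_{c+1}))\big).
\end{equation}

The potential starts at zero, and its value at the end of a cycle is its value at the start of the next. We may therefore sum Eq.~(\ref{eq:cycle}) over all cycles. The terms $n\alpha^2$ add up to at most $2nM\bar\alpha^2$.

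For the other terms, let $\lambda^{(r)}$ be the common length of the cycles in stage $r$. Their sum over stage $r$ is at most $\lambda^{(r)}$ times the value of $F(z_c)-F^*$ at the start of that stage. For $r=0$ this is at most $\lambda^{(0)}\le3\bar\alpha$. For $r\ge1$, Eq.~(\ref{eq:prox}) bounds it by $\lambda^{(r)}/(2M\lambda^{(r-1)})=1/M$.

Let $x$ and $z$ be the iterate and the centralized point after the last cycle, and put $G=Mn\bar\alpha=n^{1/4}\sqrt K/\ell^2$. We have shown that
\[
\E\|x-z\|^2\lesssim\ell^6\Big(\frac{G^2+G}{nM}+\frac\ell M\Big)\lesssim\frac{\ell^8G^2}{nK}+\frac{\ell^9}K=\rho^2 .
\]
Also, $F(z)-F^*\le1/(2G)$ by Eq.~(\ref{eq:prox}). Lemma~\ref{lem:cool}, with $y=z$ and $\mu=\rho/K'^{3/2}$, now gives
\[
\E F(x_K)-F^*\lesssim\frac1G+\frac\rho{\sqrt K}\lesssim\frac{\ell^2}{n^{1/4}\sqrt K}+\frac{\ell^{9/2}}K. \qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:lower} and \ref{thm:const}}\label{sec:lower}

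Small steps are easy to defeat. Let $A=n\sum_k\alpha(k)$, and take $x_0=0$ and $f_i(x)=\kappa|x-1|$ on the real line, with $\kappa=\min\{1,1/(2A)\}$. All iterates stay in $[0,1/2]$. Hence any average of them has error at least
\begin{equation}\label{eq:small}
\tfrac14\min\{1,1/A\}.
\end{equation}

To defeat large steps, we start the method at a minimizer and let it drift away. Each permutation will be sent into a subspace where the functions are arranged in the worst order for that permutation. Some of the functions push the iterate outward. The others make that position costly on average, but do little to pull the iterate back, since each of them is nearly minimized at the moment it is queried.

Let $p=\lfloor n/4\rfloor$. The next lemma reduces our task to building an example for one fixed order.

\begin{lemma}\label{lem:embed}
Let $h_1,\dots,h_n:\R^m\to[0,\infty)$ be convex and $2$-Lipschitz, with $h_s(0)=0$ for all $s$ and $h_{2p+1}=\dots=h_n$. Consider an unconstrained run with positive step-sizes that starts at $0$, visits $h_1,\dots,h_n$ cyclically, and uses the zero subgradient in its first $2p$ steps.

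Then there are convex $3$-Lipschitz functions $f_1,\dots,f_n$, minimized at $0$ with value $0$, and a subgradient oracle depending only on the index and the point, with the following property. For every $\pi$, the value of $F$ at any convex combination of the iterates of Eq.~(\ref{eq:method}), started at $0$, equals the value of $\frac1n\sum_sh_s$ at the same combination in the given run.
\end{lemma}

We prove this at the end of the section. The Lipschitz constant $3$ is harmless: dividing the functions by $3$ and tripling the steps leaves the run unchanged, and only affects absolute constants below. We may also assume that all steps are positive. Indeed, deleting epochs with step zero only increases the bound to be proved in Theorem~\ref{thm:lower}, and Eq.~(\ref{eq:small}) covers the case where none remain.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\varrho^2=(n-2p)\sum_k\alpha(k)^2$ and $\gamma=1/(20\sqrt K)$. The variables are $u\in\R$ and $y\in\R^{nK}$, with one coordinate $y_t$ for each step $t$. With $(\cdot)_+$ denoting the positive part, define
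\[
h_s(y,u)=\begin{cases}
\big(\gamma(\|y\|-\varrho/2)-u\big)_+ & 1\le s\le p,\\
\big(\gamma(\|y\|-\varrho/2)+u\big)_+ & p<s\le2p,\\
\max\{0,\max_t(-y_t)\} & s>2p.
\end{cases}
\]
We will maintain that $y\ge0$, that $y_t=0$ before step $t$, and that $\|y\|\le\varrho$.

At a step $t$ with $s>2p$, the iterate is at a kink of $h_s$, and we choose the subgradient $-e_t$. This increases $\|y\|^2$ by $\alpha(k)^2$. At a step with $s\le2p$ we use the zero subgradient if $h_s=0$, as happens in the first $2p$ steps. Otherwise we call the step \emph{active}. An active step moves $u$ by $\alpha(k)$, upward if $s\le p$ and downward if $s>p$. It also shortens $y$ by $\gamma\alpha(k)$ without changing its direction, provided $\|y\|>\gamma\alpha(k)$.

We bound the total distance traveled by $u$. Let $B=\gamma\varrho/2$. An upward step can only start from $u<B$, and a downward step only from $u>-B$. In each epoch $u$ first rises and then falls, so it travels at most $4B$ inside $[-B,B]$. It travels at most $\alpha(k)$ upward in the region above $B$, and the total downward travel in that region cannot exceed the total upward travel there. The region below $-B$ is symmetric. The total shortening of $y$ is therefore at most
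\[
\gamma\Big(4BK+4\sum_k\alpha(k)\Big)\le\big(2\gamma^2K+4\gamma\sqrt K\big)\varrho<\varrho/4 .
\]
This bound applies to each initial segment of the run, including the step about to be taken. The first active step starts from $u=0$, and so requires $\|y\|>\varrho/2$. By induction, $\|y\|>\varrho/4$ from then on. The proviso above thus always holds, and the invariants are maintained.

Without the active steps, the final value of $\|y\|$ would be $\varrho$. The map $r\mapsto(r^2+\alpha^2)^{1/2}$ is increasing and $1$-Lipschitz on $[0,\infty)$, so the actual final value is at least $3\varrho/4$. At the last iterate, whatever the value of $u$,
\[
\frac1n\sum_sh_s\ge\frac pn\cdot2\gamma\Big(\|y\|-\frac\varrho2\Big)\gtrsim\frac\varrho{\sqrt K}\gtrsim\frac A{K\sqrt n},
\]
where the last step is Cauchy-Schwarz. If $A\ge n^{1/4}\sqrt K$, the theorem follows from Lemma~\ref{lem:embed}. Otherwise it follows from Eq.~(\ref{eq:small}).
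\end{proof}

With a constant step-size we can do more damage. We keep the iterate at a kink at every step, so that nothing ever pulls it back.

\begin{proof}[Proof of Theorem \ref{thm:const}]
Let $\alpha$ be the step-size and $T=nK$. Define $\phi\in(0,\pi/2)$ by $\tan\phi=1/(2\sqrt T)$, and put
\[
\psi_s=\min\{(s-1)\phi,\ (2p+1-s)\phi,\ 1\},\qquad s=1,\dots,2p+1 .
\]
Set $\psi_s=0$ for larger $s$. The variables are now $y,u\in\R^T$, and
\[
h_s(y,u)=\begin{cases}
\|u\cos\psi_s-y\sin\psi_s\| & s\le2p,\\
\max\{\|u\|,\max_t(-y_t)\} & s>2p.
\end{cases}
\]
We claim there is a run with the following property. Just before step $t$, taken on $h_s$, the iterate is $(v\cos\psi_s,v\sin\psi_s)$ for a vector $v\ge0$ that vanishes in coordinates $t,\dots,T$. In particular, $h_s=0$ there.

If $s>2p$, we use the subgradient $(-e_t,0)$, which sets $v_t=\alpha$. If $s\le2p$, then $(-g\sin\psi_s,g\cos\psi_s)$ is a subgradient whenever $\|g\|\le1$. We take $g=-(v/\alpha)\tan\delta$ with $\delta=\psi_{s+1}-\psi_s$. The new iterate has the claimed form, with angle $\psi_{s+1}$ and with $v$ replaced by $v/\cos\delta$.

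To check that $\|g\|\le1$, note that each step either adds $\alpha^2$ to $\|v\|^2$ or multiplies it by at most $1+1/(4T)$. Hence $\|v\|\le2\alpha\sqrt T$ throughout, and $\|g\|\le\|v\|\tan\phi/\alpha\le1$. This proves the claim. In the first $2p$ steps $v=0$, so the subgradient is zero.

Once a coordinate of $v$ has been set, it stays at least $\alpha$, and the corresponding coordinate of $y$ stays at least $\alpha/2$. At least $T/2$ steps set a coordinate. The first $\lceil T/4\rceil$ of these coordinates are present in at least $T/4$ iterates. So $\|y\|\gtrsim\alpha\sqrt T$, both at the last iterate and at the average iterate.

Finally, $h_s\ge\|y\|\sin\psi_s-\|u\|$ for $s\le2p$, while $h_s\ge\|u\|$ for the other $n-2p\ge2p$ values of $s$. At either of the two points, therefore,
\[
\frac1n\sum_sh_s\ge\frac{\|y\|}n\sum_{s\le2p}\sin\psi_s\gtrsim\|y\|\min\{n\phi,1\}\gtrsim\alpha\min\{n,\sqrt T\}.
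\]
By Lemma~\ref{lem:embed} and Eq.~(\ref{eq:small}) with $A=\alpha T$, one of our two examples has error at least a constant times
\[
\max\Big\{\alpha\min\{n,\sqrt T\},\ \min\{1,1/(\alpha T)\}\Big\}\ge\sqrt{\min\{n,\sqrt T\}/T}.
\]
The right-hand side equals $\min\{K^{-1/2},(nK)^{-1/4}\}$.
\end{proof}

We now supply the postponed proof.

\begin{proof}[Proof of Lemma \ref{lem:embed}]
Introduce a block of variables $x^\omega\in\R^m$ for each sequence $\omega$ of $2p$ distinct indices. Let $s(i,\omega)$ be the position of $i$ in $\omega$ if it appears there, and $n$ otherwise. Define
\[
\tilde f_i(x)=\max_\omega h_{s(i,\omega)}(x^\omega).
\]
During the first $2p$ steps we return the zero subgradient, which is valid at $0$. By then, $\omega=(\pi(1),\dots,\pi(2p))$ has been revealed.

Suppose $x$ is supported on this block. Since the $h_s$ are nonnegative and vanish at $0$, we have $\tilde f_{\pi(s)}(x)=h_s(x^\omega)$. Moreover, any subgradient of $h_s$ at $x^\omega$, padded with zeros, is a subgradient of $\tilde f_{\pi(s)}$ at $x$. We can therefore reproduce the given run inside the block $\omega$.

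This rule consults the indices seen so far. To remove that dependence, add a coordinate $x_\eta$ for each sequence $\eta$ of at most $nK$ indices, and let
\[ f_i=\tilde f_i+\max\{0,\max_\eta x_\eta\}. \]
At a step whose history, including the current index, is $\eta$, add $e_\eta$ to the subgradient. This is valid because $x_\eta=0$ and all the new coordinates are nonpositive. The step makes $x_\eta$ negative, so the history can be read off from the iterate. The added term vanishes at all convex combinations of the iterates.
\end{proof}

\section{Conclusion}\label{sec:concl}

We set out to determine what a single shuffle is worth in nonsmooth convex optimization. For $K\ge\sqrt n\log^5n$, the optimal last-iterate error over all per-epoch step-sizes is $LD\,n^{-1/4}K^{-1/2}$, up to a factor of $\log^2n$. The corresponding speedup of about $\sqrt n$ is the geometric mean of those of the full-batch method and of sampling with replacement. With a constant step-size, the speedup disappears after $n$ epochs.

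Several questions remain. We have not determined the optimal rate when $K$ is well below $\sqrt n$, and we have not tried to optimize the logarithms. Our lower bounds use a dimension exponential in $n$, and Theorem~\ref{thm:lower} concerns the last iterate rather than general averages. Finally, the proof of Theorem~\ref{thm:upper} relies on the step-size repeatedly becoming very small and then growing again. It would be interesting to identify the best rate attainable with nonincreasing step-sizes.

\begin{thebibliography}{99}

\bibitem{NY} A. Nemirovski and D. Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.

\bibitem{NB} A. Nedi\'c and D. P. Bertsekas. Incremental subgradient methods for nondifferentiable optimization. \emph{SIAM Journal on Optimization}, 12(1), 2001.

\bibitem{KLMS} T. Koren, R. Livni, Y. Mansour, and U. Sherman. Benign underfitting of stochastic gradient descent. In \emph{NeurIPS}, 2022. arXiv:2202.13361.

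\bibitem{LZ25} Z. Liu and Z. Zhou. Improved last-iterate convergence of shuffling gradient methods for nonsmooth convex optimization. In \emph{ICML}, 2025. arXiv:2505.23056.

\bibitem{NJN} D. Nagaraj, P. Jain, and P. Netrapalli. SGD without replacement: sharper rates for general smooth convex functions. In \emph{ICML}, 2019.

\bibitem{MKR} K. Mishchenko, A. Khaled, and P. Richt\'arik. Random reshuffling: simple analysis with vast improvements. In \emph{NeurIPS}, 2020.

\bibitem{Liu26} Z. Liu. Random reshuffling dominates stochastic gradient descent. arXiv:2606.32005, 2026.

\bibitem{Shamir} O. Shamir. Without-replacement sampling for stochastic gradient methods. In \emph{NeurIPS}, 2016.

\bibitem{LZ24} Z. Liu and Z. Zhou. On the last-iterate convergence of shuffling gradient methods. In \emph{ICML}, 2024.

\bibitem{Ols} A. Olshevsky. Asymptotic network independence and step-size for a distributed subgradient method. arXiv:2003.06739, 2020.

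\bibitem{OD} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{ZG} M. Zamani and F. Glineur. Exact convergence rate of the last iterate in subgradient methods. arXiv:2307.11134, 2023.

\bibitem{CR} L. Condat and P. Richt\'arik. Exact last-iterate bounds and optimal stepsizes for proximal stochastic gradient descent. arXiv:2611.32428, 2026.

\bibitem{GS} B. Grimmer and Q. Shen. Exact theory and optimal stepsizes for stochastic gradient descent in smooth convex minimization. arXiv:2610.42048, 2026.

\bibitem{BFGT} R. Bassily, V. Feldman, C. Guzm\'an, and K. Talwar. Stability of stochastic gradient descent on nonsmooth convex losses. In \emph{NeurIPS}, 2020.

\bibitem{Smith} L. N. Smith. Cyclical learning rates for training neural networks. In \emph{WACV}, 2017.

\bibitem{Guler} O. G\"uler. On the convergence of the proximal point algorithm for convex minimization. \emph{SIAM Journal on Control and Optimization}, 29(2), 1991.

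\end{thebibliography}

\end{document}
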